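\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{Direct Implementation with Evidence in Two Steps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{BCS2024} prove that, with normal hard evidence, bounded utilities and at least two agents, measurability characterizes the social choice functions which a direct revelation mechanism can implement in mixed-strategy Nash equilibrium without equilibrium transfers. We give a short proof of this theorem. Each agent is paid for his evidence, net of the payment for the evidence which another agent predicts he will present. Wrong predictions are fined, and the outcome depends on the predictions alone. Two rounds of deleting strictly dominated messages then yield implementation, with no classification of lies. The same argument covers evidentiary costs and, with three or more agents, budget balance.
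\end{abstract}

\section{Introduction}

Consider a tribunal which must decide whether a tenant deserves a rent reduction because of a defect in her apartment. Both she and the landlord know whether the defect exists, but the only proof of a defect would be an inspection report in the landlord's hands. The tribunal could obtain the report by paying for it. Can it reach the right decision in every equilibrium without ever making such a payment?

Theorem 1 of \citet{BCS2024}, henceforth BCS, answers this question in general. Suppose that there are two or more agents with bounded utilities, each of whom can present all of his evidence at once. Then the only requirement on the social choice function is the measurability condition of \citet{BL2012}: states with the same evidence must receive the same outcome. Moreover, it is enough to ask each agent for one state claim and one article of evidence. BCS prove this by sorting false claims into three classes, according to who can refute them, and removing the classes in turn with four interacting transfers.

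We prove the same theorem with a mechanism which differs from theirs in two respects. First, the incentive to present evidence is always active. BCS switch it off when all claims are supported by the evidence, so that nothing is paid in equilibrium, and they must then establish for each class of lies that it is on when needed. We instead pay each agent for his evidence and deduct the value of the evidence which his neighbor predicts for him. The agent cannot influence the deduction, and it cancels the payment whenever the prediction is right.

Second, the outcome is computed from these predictions. What an agent's claim says about his own evidence is never used, so a lie which only its author can refute needs no separate treatment. With these two changes, the proof consists of two payoff comparisons.

Section \ref{model} sets out the model, and Section \ref{mech} contains the mechanism and the proof. Section \ref{costly} adds evidentiary costs. Section \ref{lit} compares the argument with earlier work and identifies the ideas it borrows.

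\section{Model}\label{model}

The model and the notion of implementation are those of BCS.

\subsection{Environment}

There are $I\geq 2$ agents, a finite set of states $S$, and a set of outcomes $A$. The agents commonly know the state, and the designer does not. At state $s$, agent $i$'s payoff from outcome $a$ and transfer $\tau_i$ is $v_i(a,s)+\tau_i$. The designer knows only a bound on utilities, normalized so that $v_i:A\times S\to[0,1]$. Her objective is a social choice function (SCF) $f:S\to A$.

\subsection{Evidence}

An article of evidence is a subset of $S$. At state $s$, agent $i$ can present any article in a nonempty collection $\mathcal{E}_i(s)$, where
\begin{itemize}
\item[(e1)] if $E\in\mathcal{E}_i(s)$, then $s\in E$;
\item[(e2)] if $E\in\mathcal{E}_i(s)$ and $s'\in E$, then $E\in\mathcal{E}_i(s')$.
\end{itemize}
As in Theorem 1 of BCS, the evidence structure is \emph{normal}: for all $i$ and $s$, the \emph{tightest evidence}
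\[
E_i^*(s)=\bigcap_{E\in\mathcal{E}_i(s)}E
\]
belongs to $\mathcal{E}_i(s)$. Let $E^*(s)=(E_1^*(s),\dots,E_I^*(s))$, and let $s\sim s'$ mean that $\mathcal{E}_i(s)=\mathcal{E}_i(s')$ for every $i$.

\begin{observation}\label{obs}
If $E^*(s)=E^*(s')$, then $s\sim s'$.
\end{observation}

\begin{proof}
Let $E\in\mathcal{E}_i(s)$. By (e1), $s'\in E_i^*(s')=E_i^*(s)\subseteq E$, so (e2) gives $E\in\mathcal{E}_i(s')$. The reverse inclusion is symmetric.
\end{proof}

\subsection{Measurability and Implementation}

In a \emph{direct revelation mechanism}, agent $i$ sends a message $m_i=(s_i,E_i)\in S\times\mathcal{E}_i$, where $\mathcal{E}_i=\bigcup_s\mathcal{E}_i(s)$. The message profile $m$ determines an outcome $g(m)\in A$ and transfers $\tau_i(m)\in\mathbb{R}$. At state $s$, any claim $s_i$ is feasible, whereas $E_i$ must lie in $\mathcal{E}_i(s)$. Each state and utility profile $v=(v_i)_i$ thus defines a finite game of complete information.

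\begin{definition}
An SCF $f$ is measurable if $s\sim s'$ implies $f(s)=f(s')$.
\end{definition}

\begin{definition}\label{impl}
A mechanism Nash-implements $f$ if, for every utility profile $v$ and every state $s$, each profile $m$ in the support of each mixed-strategy Nash equilibrium at $s$ satisfies $g(m)=f(s)$ and $\tau_i(m)=0$ for all $i$.
\end{definition}

\section{Implementing Mechanism}\label{mech}

\begin{theorem}[BCS, Theorem 1]\label{main}
Some direct revelation mechanism Nash-implements $f$ if and only if $f$ is measurable.
\end{theorem}

For necessity, let $s\sim s'$ and take $v\equiv 0$. The games at $s$ and $s'$ are then identical. Every finite game has a mixed-strategy equilibrium \citep{N1951}, and any profile $m$ in its support gives $f(s)=g(m)=f(s')$. For sufficiency, fix a measurable $f$ and consider the following mechanism.

\subsection{Message Space}

Agent $i$ sends $m_i=(s_i,E_i)\in S\times\mathcal{E}_i$. Agents are indexed modulo $I$; since $I\geq 2$, neither $i-1$ nor $i+1$ is agent $i$. We read the claim of agent $i+1$ as a \emph{prediction} of agent $i$'s evidence, namely
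\[
P_i=E_i^*(s_{i+1}).
\]

\subsection{Outcome}

By Observation \ref{obs} and measurability, $f(s)$ depends on $s$ only through $E^*(s)$. Hence there is a function $F:(2^S)^I\to A$ with $F(E^*(s))=f(s)$ for all $s$; its other values are arbitrary. The outcome is
\[
g(m)=F(P_1,\dots,P_I).
\]

\subsection{Transfers}

Fix any $\lambda>0$. Agent $i$ receives $\tau_i=\tau_i^1+\tau_i^2$, where
\[
\tau_i^1(m)=\lambda\bigl(|P_i|-|E_i|\bigr),
\qquad
\tau_i^2(m)=
\begin{cases}
-2, & \text{if } P_{i-1}\neq E_{i-1};\\
0, & \text{otherwise.}
\end{cases}
\]
The first transfer pays him $\lambda$ for each state which his evidence rules out, less $\lambda$ for each state which he was predicted to rule out. The second fines him if his own prediction is wrong.

\subsection{Proof of Implementation}

Fix a utility profile $v$, and let $s^*$ be the true state. All messages below are feasible at $s^*$.

\begin{claim}\label{c1}
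If $E_i\neq E_i^*(s^*)$, then $(s_i,E_i)$ gives agent $i$ strictly less than $(s_i,E_i^*(s^*))$, whatever the others send.
\end{claim}

\begin{proof}
The article $E_i^*(s^*)$ is available by normality, and it is a proper subset of $E_i$. Switching to it therefore raises $\tau_i^1$ by at least $\lambda$. Neither $g$ nor $\tau_i^2$ depends on $E_i$.
\end{proof}

\begin{claim}\label{c2}
If $E_{i-1}^*(s_i)\neq E_{i-1}^*(s^*)$, then $(s_i,E_i)$ gives agent $i$ strictly less than $(s^*,E_i)$ whenever agent $i-1$ presents $E_{i-1}^*(s^*)$.
\end{claim}

\begin{proof}
Switching to $s^*$ corrects agent $i$'s prediction, which raises $\tau_i^2$ by $2$. His utility from the outcome falls by at most $1$, and $\tau_i^1$ does not depend on $s_i$.
\end{proof}

Now take any mixed-strategy Nash equilibrium. By Claim \ref{c1}, every agent $i$ presents $E_i^*(s^*)$ with probability one. By Claim \ref{c2}, every prediction is then correct with probability one. Thus $P_i=E_i=E_i^*(s^*)$ for all $i$ at every profile in the support. At such a profile all transfers are zero and the outcome is $F(E^*(s^*))=f(s^*)$. This proves Theorem \ref{main}.\ \rule{0.5em}{0.5em}

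\subsection{Discussion}

To see the mechanism at work, return to the tribunal. Let $S=\{n,d\}$, where $d$ is the state with a defect. Both parties can always present $S$, and at $d$ the landlord can also present the report $\{d\}$. The decision follows the tenant's claim, and the transfers to the landlord and the tenant are as follows:
\[
\begin{array}{|l|c|c|}
\hline
 & \text{Tenant claims } n & \text{Tenant claims } d\\ \hline
\text{Landlord presents } S & (0,0) & (-\lambda,-2)\\ \hline
\text{Landlord presents } \{d\} & (\lambda,-2) & (0,0)\\ \hline
\end{array}
\]
In either column the landlord gains $\lambda$ by presenting the report if he has it. The tenant anticipates this and tells the truth, so nothing is paid.

Three further properties follow from the proof. First, Claims \ref{c1} and \ref{c2} are two rounds of deletion of strictly dominated messages, so the mechanism also implements $f$ in rationalizable strategies and in correlated equilibrium. An agent's surviving messages all contain the same evidence and the same prediction, and are therefore payoff equivalent. Since $(s^*,E_i^*(s^*))$ is among them, truth-telling is a pure-strategy equilibrium.

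Second, the choice $\lambda=1/|S|$ gives $|\tau_i|<3$ at every profile, for any number of agents and states. For comparison, the fine for a single refutation in BCS is $2I+1$.

Third, an equilibrium claim need only be right about the neighbor's evidence. Definition \ref{impl} asks for no more, but fully truthful claims are easy to obtain: fine agent $i$ a further $\lambda/2$ if $E^*(s_i)\neq(E_1,\dots,E_I)$. Claim \ref{c1} still holds, as the gain is at least $\lambda-\lambda/2$. Once all evidence is tightest, Observation \ref{obs} shows that the new fine falls exactly on the claims $s_i\nsim s^*$. Replacing such a claim by $s^*$ saves this fine. The rest of the agent's payoff rises if his prediction was wrong (Claim \ref{c2}) and is unchanged otherwise. Hence every equilibrium claim is equivalent to $s^*$, and equilibrium transfers remain zero.

\subsection{Budget Balance}

Suppose that $I\geq 3$, and replace $\tau_i$ by
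\[
\hat{\tau}_i=\tau_i^1+\tau_i^2-\tau_{i-2}^1-\tau_{i-1}^2.
\]
These transfers sum to zero at every profile. The two new terms depend only on $E_{i-2}$ and $s_{i-1}$, neither of which agent $i$ chooses, so Claims \ref{c1} and \ref{c2} are unaffected. Both terms vanish when all predictions are correct. The balanced mechanism therefore Nash-implements $f$.

\section{Costly Evidence}\label{costly}

Suppose now that presenting $E_i$ at state $s$ lowers agent $i$'s payoff by $c_i(E_i,s)\in[0,C]$, and that the designer knows only $C$. BCS treat this case by a separate argument which bounds the probability of lies. Here it is enough to raise the price of evidence.

\begin{theorem}[BCS, Theorem 3]
Some direct revelation mechanism Nash-implements $f$ for all cost functions with values in $[0,C]$ if and only if $f$ is measurable.
\end{theorem}

\begin{proof}
Zero costs are allowed, so necessity follows from Theorem \ref{main}. For sufficiency, use the mechanism of Section \ref{mech} with $\lambda>C$. The switch in Claim \ref{c1} gains at least $\lambda-C>0$. The switch in Claim \ref{c2} leaves the evidence, and hence its cost, unchanged. Both claims hold, and implementation follows as before.
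\end{proof}

\section{Related Literature}\label{lit}

Measurability is due to \citet{BL2012}. They show that it suffices for subgame-perfect implementation with two or more agents and large transfers, and for Nash implementation with three or more agents, normal evidence and small transfers. The latter result uses integer games, as does the general treatment of costly evidence by \citet{KT2012}. The notion of a direct revelation mechanism with evidence comes from \citet{BW2007}.

The closest work is BCS, to whom both theorems above and the possibility of budget balance are due. Their proof of Theorem \ref{main} proceeds through two observations, a lemma and eight claims. We rely on none of these statements, but we borrow the idea of charging an agent for the cardinality of his evidence and that of checking his claim against the evidence of others. The necessity argument and the reasoning in Observation \ref{obs} also appear in their paper. We do not revisit their results on small transfers, non-normal evidence, known cost structures or renegotiation.

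\citet{BC2022} study the more general problem in which evidence is random. Their mechanism scores one of each agent's reports against a neighbor's evidence, and it includes an offsetting score so that the two cancel in equilibrium. Predicting a neighbor's evidence and offsetting a transfer are thus both present in their work. Their mechanism is not direct, however, since it uses three state reports per agent as well as forecasts of refutation. It also activates the incentive to disclose by separate devices for refutable and nonrefutable lies. We apply the offset to the evidence payment itself, which removes the need to activate it.

The two-round structure follows \citet{KTH2014}, who obtain implementation in two rounds of strict dominance when agents have a small preference for honesty. Our agents have no such preference; the transfer $\tau^1$ supplies a strict preference for disclosure in its place. Finally, adjusting an agent's transfer by a term which he cannot influence is the familiar device of \citet{G1973}.

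\section{Conclusion}

When evidence is paid for relative to another agent's prediction, disclosure is strictly optimal and yet costs the designer nothing in equilibrium. A fine makes the predictions correct, and measurability says that correct predictions determine the desired outcome. These facts prove the direct implementation theorem of BCS under its original assumptions.

\end{document}
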